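\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\NIPn}{NIP$_n$}
\newcommand{\IPn}{IP$_n$}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fct}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Artin-Schreier extensions and combinatorial complexity via Vandermonde matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that Boissonneau's explicit formulas witness IP, \IPn{} or TP2 in fields with Artin-Schreier extensions. All three patterns come from solving one Vandermonde system; no chain condition, algebraic group or Ramsey argument is needed. We then deduce that \NIPn{} henselian valued fields satisfy the Anscombe-Jahnke conditions. When the valuation is in the language, the argument needs no henselianity.
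\end{abstract}

\section{Introduction}

Why should an Artin-Schreier extension force an infinite field to have the independence property? Boissonneau \cite{B} isolated the formulas responsible for this.

\begin{thm}\label{local}
Let $K$ be an infinite field of characteristic $p>0$, and let $n\geqslant1$.
\begin{enumerate}
\item The formula $\phi(x;y_1,\dots,y_n)\colon\exists t\;x=y_1\cdots y_n(t^p-t)$ has \IPn{} if and only if $K$ has an Artin-Schreier extension.
\item The formula $\psi(x;y,z)\colon\exists t\;x+z=y(t^p-t)$ has TP2 if and only if $K$ has infinitely many Artin-Schreier extensions.
\end{enumerate}
\end{thm}

We prove this by writing the patterns down. Put $\wp(t)=t^p-t$. For a suitable $a$, the classes of $x,ax,\dots,a^{m-1}x$ modulo $\wp(K)$ can be prescribed independently (Lemma~\ref{key}). The proof of that lemma takes a few lines, and the patterns can be read off from it; see Corollaries~\ref{IPn} and~\ref{TP2}.

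The principal application in \cite{B} concerns valued fields. We obtain it in the following form, with notation recalled in Section~\ref{notation}.

\begin{thm}\label{valued}
Let $(K,v)$ be a valued field. Assume that
\begin{enumerate}[(a)]
\item $K$ is \NIPn{} as a pure field and $v$ is henselian, or
\item $(K,v)$ is \NIPn{} as a valued field.
\end{enumerate}
Then one of the following holds:
\begin{enumerate}
\item $(K,v)$ has equal characteristic, and is trivially valued or separably defectless Kaplansky;
\item $(K,v)$ has mixed characteristic, $v_p$ is finitely ramified, and $(k_p,\overline v)$ is as in case 1;
\item $(K,v)$ has mixed characteristic and $(k_0,\overline v)$ is defectless Kaplansky.
\end{enumerate}
If $v$ is henselian, ``(separably) defectless'' can be replaced by ``(separably) algebraically maximal''. If $K$ has positive characteristic, henselianity can be dropped from (a).
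\end{thm}

\begin{cor}\label{NIPres}
A \NIPn{} henselian valued field with NIP residue field is NIP.
\end{cor}

The wording of Theorem~\ref{valued} differs from that of \cite[Theorem 1.2]{B}, which assumes that $K$ is \NIPn{} and $v$ is $p$-henselian, and concludes algebraic maximality. Read literally, that statement fails for some non-henselian $v$ (Example~\ref{real}). Its proof in \cite{B} assumes (b) and $p$-henselianity, and establishes defectlessness. Theorem~\ref{valued} gives this without $p$-henselianity, and gives the literal statement for henselian $v$. Section~\ref{AM} says what we do and do not prove beyond that.

\subsection{Combinatorial complexity}

Theorem~\ref{local} is the formula-by-formula version of the following results, which extend a theorem of Scanlon on stable fields \cite{S}.

\begin{fct}[Kaplan-Scanlon-Wagner \cite{KSW} for $n=1$, Hempel \cite{H}]\label{f1}
An infinite \NIPn{} field of characteristic $p$ has no Artin-Schreier extension.
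\end{fct}

\begin{fct}[Chernikov-Kaplan-Simon \cite{CKS}]\label{f2}
An NTP2 field of characteristic $p$ has only finitely many Artin-Schreier extensions.
\end{fct}

Their proofs apply a chain condition of Baldwin-Saxl type to the groups $a\wp(K)$. They then analyse the algebraic group $a_1\wp(t_1)=\dots=a_m\wp(t_m)$ by showing that it is isomorphic to the additive group. The proof of Theorem~\ref{local} in \cite{B} quotes this analysis, and shows that each chain condition is equivalent to a property of one formula. For TP2, that equivalence uses an iterated Ramsey argument.

The work closest to ours is Bays's appendix to \cite{CH}, which makes the isomorphism explicit by inverting a Moore matrix. Our Vandermonde matrix is the Moore matrix of $1,s,\dots,s^{m-1}$, so the linear algebra is a special case of his. The difference is that we use it to solve the required congruences directly, and so need neither the group nor the chain condition. In the NIP case, Johnson gave elementary proofs using additive polynomials \cite[\S3.1]{J2}, \cite[\S4]{J3}; these still go through chain conditions.

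We use no result of \cite{B}. Facts~\ref{f1} and~\ref{f2} are consequences of our proof, not ingredients.

\subsection{Complexity of henselian valued fields}\label{notation}

A valued field $(K,v)$ has valuation ring $\cO_v$, maximal ideal $\fm_v$, value group $\Gamma$ and residue field $k$. It is \emph{(separably) defectless} if $[L:K]=\sum_i e_if_i$ for every finite (separable) extension $L$, the sum running over the extensions of $v$ to $L$. It is \emph{(separably) algebraically maximal} if it has no proper immediate (separable) algebraic extension.

Call a field \emph{prime to $p$} if all its finite extensions have degree prime to $p$, and \emph{separably prime to $p$} if all its finite separable extensions do. The first property is elementary: it says that no irreducible polynomial has degree divisible by $p$. In characteristic $p$ it implies that the field is perfect. A valued field of residue characteristic $p$ is \emph{Kaplansky} if $\Gamma$ is $p$-divisible and $k$ is prime to $p$. Valued fields of residue characteristic $0$ are defectless, and are Kaplansky by convention.

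\begin{dfn}[Standard decomposition]
In mixed characteristic $(0,p)$, let $\Delta_0$ be the least convex subgroup of $\Gamma$ containing $v(p)$, and $\Delta_p$ the greatest one omitting it. The corresponding coarsenings $v_0$ and $v_p$ have residue fields $k_0$ and $k_p$:
\[
K\xrightarrow{\ \Gamma/\Delta_0\ }k_0\xrightarrow{\ \Delta_0/\Delta_p\ }k_p\xrightarrow{\ \Delta_p\ }k.
\]
A bar denotes an induced valuation on a residue field. We say that $v_p$ is \emph{finitely ramified} if the archimedean group $\Delta_0/\Delta_p$ is discrete.
\end{dfn}

\begin{fct}[Anscombe-Jahnke {\cite[Main Theorem]{AJ}}]\label{AJ}
A henselian valued field is NIP if and only if its residue field is NIP and one of cases 1--3 of Theorem~\ref{valued} holds.
\end{fct}

This is used only to deduce Corollary~\ref{NIPres}, which follows at once from it and Theorem~\ref{valued}. For $n=1$, Theorem~\ref{valued}(b) is proved in \cite[\S3]{AJ} using Shelah's expansion theorem. The idea of lifting an Artin-Schreier pattern instead is Boissonneau's, and the valuation theory in Section~\ref{class} follows \cite{AJ} and \cite{B}. Our additions there are Lemma~\ref{key} and the observation that approximate roots suffice for lifting.

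\section{NIP fields}

In this section $K$ is an infinite field of characteristic $p$, and $\equiv$ denotes congruence modulo the additive subgroup $\wp(K)$. By Artin-Schreier theory, the Artin-Schreier extensions of $K$ correspond to the lines in the $\Fp$-vector space $K/\wp(K)$. Since $z^p\equiv z$, we have $z^{p^j}\equiv z$ for all $z\in K$ and $j\geqslant0$.

\begin{lem}[Interpolation]\label{key}
For every $m\geqslant1$ there is $a\in K^\times$ such that, for all $c_0,\dots,c_{m-1}\in K$, some $b\in K$ satisfies
\[
a^ib\equiv c_i\qquad(0\leqslant i<m).
\]
\end{lem}

\begin{proof}
Choose $s\in K^\times$ such that $s,s^p,\dots,s^{p^{m-1}}$ are distinct; this excludes only finitely many $s$. The Vandermonde matrix of these elements is invertible, so there are $x_0,\dots,x_{m-1}\in K$ with $\sum_j s^{ip^j}x_j=c_i$ for all $i<m$. Put $a=s^{p^{m-1}}$ and $b=\sum_j x_j^{p^{m-1-j}}$. Then
\[
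a^ib=\sum_j\bigl(s^{ip^j}x_j\bigr)^{p^{m-1-j}}\equiv\sum_j s^{ip^j}x_j=c_i.\qedhere
\]
\end{proof}

This already proves the Kaplan-Scanlon-Wagner theorem. If $c\notin\wp(K)$, then letting each $c_i$ be $0$ or $c$ shows that the formula $x\in y\wp(K)$ shatters the set of parameters $\{1,a^{-1},\dots,a^{-(m-1)}\}$.

\section{\texorpdfstring{\NIPn}{NIPn} fields}

\begin{dfn}
Identify $N$ with $\{0,\dots,N-1\}$. An \emph{$N$-pattern} for a formula $\theta(x;y_1,\dots,y_n)$ consists of tuples $(a_{r,i})_{1\leqslant r\leqslant n,\,i<N}$ and $(b_J)_{J\subseteq N^n}$ such that
\[
\theta(b_J;a_{1,i_1},\dots,a_{n,i_n})\iff(i_1,\dots,i_n)\in J.
\]
The formula has \emph{\IPn} if it has an $N$-pattern for every $N$; by compactness, this agrees with the definition by infinite patterns. A structure is \emph{\NIPn} if no formula has \IPn.
\end{dfn}

Being \NIPn{} is preserved under elementary equivalence and under interpretations with parameters.

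\subsection{Artin-Schreier closure}

\begin{cor}\label{IPn}
Let $K$ be an infinite field of characteristic $p$. Then $\phi$ has \IPn{} if and only if $\wp(K)\neq K$. In that case the patterns can be chosen with all $a_{r,i}\neq0$.
\end{cor}

\begin{proof}
Suppose $c\notin\wp(K)$. Given $N$, take $a$ from Lemma~\ref{key} with $m=N^n$, and put $a_{r,i}=a^{-iN^{r-1}}$. Then $a_{1,i_1}\cdots a_{n,i_n}=a^{-e}$, where $e<m$ is the integer with base-$N$ digits $i_1,\dots,i_n$. Given $J$, the lemma provides $b_J$ with $a^eb_J\equiv0$ if $(i_1,\dots,i_n)\in J$, and $a^eb_J\equiv c$ otherwise. This is an $N$-pattern.

If $\wp(K)=K$, then $\phi$ says that $x=0$ or $y_1\cdots y_n\neq0$. For fixed parameters at most two sets $J$ occur, so there is no $2$-pattern.
\end{proof}

\subsection{Lifting}

The maximal ideal of a coarsening of $v$ need not be definable. It is, however, a directed union of ideals $\epsilon\cO_v$, which is the usual reason why coarsenings are externally definable. A finite pattern needs only one $\epsilon$.

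\begin{lem}\label{lift}
Assume (a) or (b) of Theorem~\ref{valued}. Let $w$ be a coarsening of $v$, possibly trivial or equal to $v$, whose residue field $F$ is infinite of characteristic $p$. Then $F$ is separably prime to $p$.
\end{lem}

\begin{proof}
Otherwise some finite Galois extension of $F$ has an automorphism of order $p$. Its fixed field $E$ is finite separable over $F$, and $\wp(E)\neq E$. Write $E=F[T]/(\overline f)$ with $f\in\cO_w[T]$ monic of degree $d$. Then $L=K[T]/(f)$ is a field, which we interpret on $K^d$ using the power basis. The unique extension of $w$ to $L$ has valuation ring $A=\cO_w^{\oplus d}$, maximal ideal $\fm=\fm_w^{\oplus d}$ and residue field $E$.

Take an $N$-pattern for $\phi$ in $E$ from Corollary~\ref{IPn}, and lift it to elements $\alpha_{r,i}\in A^\times$ and $\beta_J\in A$. For $\mathbf i\in N^n$ put $\gamma_{J,\mathbf i}=\beta_J/(\alpha_{1,i_1}\cdots\alpha_{n,i_n})\in A$. Since $A$ is integrally closed, $\wp(t)\in A$ implies $t\in A$. Reducing modulo $\fm$ therefore gives
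\begin{equation}\label{approx}
\gamma_{J,\mathbf i}\in\wp(L)+\fm\iff\overline{\gamma_{J,\mathbf i}}\in\wp(E)\iff\mathbf i\in J.
\end{equation}

Under (a), the ring $A$ is henselian. By Hensel's lemma, the conditions in \eqref{approx} are equivalent to $\gamma_{J,\mathbf i}\in\wp(L)$. So $\phi$ has an $N$-pattern in $L$ for every $N$, although $L$ is \NIPn.

Under (b), for each $J$ and each $\mathbf i\in J$ write $\gamma_{J,\mathbf i}=\wp(t)+\delta$ with $\delta\in\fm$. Among the finitely many coordinates of these errors $\delta$, let $\epsilon\in\fm_w$ be one of least $v$-value. Then $\epsilon\cO_v^{\oplus d}$ contains every error and is contained in $\fm$. So \eqref{approx} remains true with $\epsilon\cO_v^{\oplus d}$ in place of $\fm$. Hence the tuples $\alpha_{r,i}$ and $(\beta_J,\epsilon)$ form an $N$-pattern for
\begin{equation}\label{theta}
\theta(x,z;y_1,\dots,y_n)\colon\quad x\in y_1\cdots y_n\bigl(\wp(L)+z\cO_v^{\oplus d}\bigr).
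\end{equation}
This is a formula of $(K,v)$ that does not depend on $N$, contradicting (b).
\end{proof}

\subsection{\texorpdfstring{\NIPn}{NIPn} valued fields}\label{class}

Besides textbook valuation theory \cite{EP}, we use the following general facts. None of them involves a combinatorial hypothesis.

\begin{fct}\label{val}
\leavevmode
\begin{enumerate}[(i)]
\item Defectlessness is an elementary property of valued fields. A composition of two valuations is defectless if and only if both are \cite[Lemmas 2.4 and 2.9]{AJ}.
\item If $(K,v)$ is $\aleph_1$-saturated of mixed characteristic, then $(k_0,\overline{v_p})$ is maximal, hence defectless, and its value group is isomorphic to $\mathbb Z$ or $\mathbb R$ \cite[Theorem 1.13]{AK}.
\end{enumerate}
\end{fct}

The next lemma is well known; compare \cite[Proposition 3.1]{AJ}.

\begin{lem}\label{equi}
Let $(F,u)$ be a valued field of characteristic $p$. If $F$ is separably prime to $p$ and $u$ is non-trivial, then $(F,u)$ is separably defectless Kaplansky. If $F$ is prime to $p$, then $(F,u)$ is defectless Kaplansky.
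\end{lem}

\begin{proof}
The defect of a finite Galois extension is a power of $p$ dividing the degree \cite[Theorem 3.3.3]{EP}, so it is $1$. Passing to subextensions, $(F,u)$ is separably defectless.

Every $c$ with $u(c)<0$ is of the form $\wp(t)$, and then $u(c)=p\,u(t)$. So the value group is $p$-divisible.

Suppose a monic irreducible polynomial over the residue field has degree divisible by $p$. As $\fm_u\neq0$, it has a monic lift with non-zero linear coefficient. This lift is irreducible and separable, a contradiction.

The last assertion is clear for trivial $u$. Otherwise it follows from the first, because $F$ is perfect.
\end{proof}

Let $(K',v')$ be a non-principal ultrapower of $(K,v)$ over $\mathbb N$. It is $\aleph_1$-saturated and inherits (a) or (b). In mixed characteristic, primes refer to the standard decomposition of $(K',v')$. We have $\Delta_0=\Delta_0'\cap\Gamma$ and $\Delta_p=\Delta_p'\cap\Gamma$. Thus $\Delta_0/\Delta_p$ embeds in $\Delta_0'/\Delta_p'$, and if $v_p$ is not finitely ramified, neither is $v_p'$.

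\begin{lem}\label{kp}
Assume (a) or (b). If $(K,v)$ has mixed characteristic and $v_p$ is not finitely ramified, then $k_p$ is prime to $p$.
\end{lem}

\begin{proof}
Let $u$ be the ultrapower of $v_p$. It is a coarsening of $v'$ of residue characteristic $p$, so it refines $v_p'$. Since $\Delta_0/\Delta_p$ is dense, there is $\pi\in K'$ with $0<i\,u(\pi)<u(p)$ for all $i\geqslant1$. Then $v_p'(\pi)=0$, so $\overline u$ is non-trivial on $k_p'$. In particular $k_p'$ is infinite, and by Lemmas~\ref{lift} and~\ref{equi} the residue field of $u$ is prime to $p$. That field is an ultrapower of $k_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valued}]
Residue characteristic $0$ is case 1. Suppose $K$ has characteristic $p$ and is \NIPn{} as a pure field, and $v$ is non-trivial. Then $K$ is infinite, and Lemma~\ref{lift}, applied to the trivial valuation, shows that it is separably prime to $p$. Lemma~\ref{equi} gives case 1.

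Now assume mixed characteristic. If $\overline v$ is non-trivial on $k_p$, then $k_p$ is infinite, and $(k_p,\overline v)$ is separably defectless Kaplansky by Lemmas~\ref{lift} and~\ref{equi}. So case 2 holds whenever $v_p$ is finitely ramified.

Suppose it is not. Lemma~\ref{kp}, applied to $(K',v')$, shows that $k_p'$ is prime to $p$. Consider the three components of $v'$:
\begin{itemize}
\item $(K',v_0')$ is defectless, having residue characteristic $0$;
\item $(k_0',\overline{v_p'})$ is defectless with value group $\mathbb R$, by Fact~\ref{val}(ii);
\item $(k_p',\overline{v'})$ is defectless Kaplansky, by Lemma~\ref{equi}.
\end{itemize}
By Fact~\ref{val}(i), $v'$ is defectless, hence so is $v$, and hence so is $(k_0,\overline v)$. The group $\Delta_0'$ is an extension of $\mathbb R$ by the $p$-divisible group $\Delta_p'$, so it is $p$-divisible. As $\Gamma$ is pure in its ultrapower, $\Delta_0=\Delta_0'\cap\Gamma$ is $p$-divisible too. Finally, $k$ is prime to $p$ because its ultrapower is. This is case 3.

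If $v$ is henselian, so are the induced valuations on $k_0$ and $k_p$. A henselian (separably) defectless field is (separably) algebraically maximal, since $e=f=1$ then forces degree $1$.
\end{proof}

\subsection{Algebraic maximality}\label{AM}

This subsection is not needed for Theorems~\ref{local} and~\ref{valued}. Recall that $v$ is \emph{$p$-henselian} if it extends uniquely to every Galois extension of $p$-power degree. A separably algebraically maximal field is henselian, as its henselization is an immediate separable extension. So for non-henselian $v$, the wording of the conclusion matters.

\begin{ex}\label{real}
Let $p$ be odd, let $K$ be the field of real algebraic numbers, and let $v$ extend the $p$-adic valuation. Then $K$ is NIP, and $v$ is $p$-henselian because $K$ has no proper Galois $p$-extension. The value group is $\mathbb Q$, so $v_p=v$ is not finitely ramified and $k_0=K$. But $1-p$ is not a square in $K$, so $v$ is not henselian and $(k_0,\overline v)$ is not algebraically maximal.
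\end{ex}

Under (b), the same Vandermonde system recovers separable algebraic maximality in case 2, and in case 1 for positive characteristic. When $K$ has characteristic $p$, the following is due to Johnson \cite{J1} for $n=1$ and to Chernikov and Hempel \cite{CH} in general. The obstruction used in the proof comes from Johnson's argument.

\begin{prop}
Let $(K,v)$ be \NIPn{} of residue characteristic $p$. Put $F=K$ in equal characteristic and $F=k_p$ otherwise. Then $(F,\overline v)$ is henselian.
\end{prop}

\begin{proof}
Otherwise $\overline v$ is non-trivial and has at least two extensions to some finite separable $E/F$. By Lemmas~\ref{lift} and~\ref{equi}, $k$ is prime to $p$, hence infinite. Let $I$ be the intersection of the maximal ideals of these extensions. By weak approximation \cite[Theorem 3.2.7]{EP}, some $t\in E$ has residue $1$ for one extension and $0$ for the others. Then $c=\wp(t)$ lies in $I$ but not in $\wp(I)$, since $t+\Fp$ misses $I$.

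In the proof of Lemma~\ref{key}, choose $s\in\cO_{\overline v}^\times$ so that $s,s^p,\dots,s^{p^{m-1}}$ have distinct residues. The Vandermonde matrix is then invertible over $\cO_{\overline v}$. If all $c_i$ lie in $I$, so do all $x_j$, and the congruences hold modulo $\wp(I)$. As in Corollary~\ref{IPn}, we get $N$-patterns in $E$ for $x\in y_1\cdots y_n\wp(I)$.

Lift these as in Lemma~\ref{lift}. The preimage $\widetilde I\subseteq A$ of $I$ is the intersection of the maximal ideals of all extensions of $v$ to $L$. It is definable in $(K,v)$, being the set of elements whose characteristic polynomial is congruent to $T^d$ modulo $\fm_v$. So \eqref{theta}, with $\wp(\widetilde I)$ in place of $\wp(L)$, has \IPn, a contradiction.
\end{proof}

We leave two points unsettled, both for non-henselian $v$ in mixed characteristic, and the argument of \cite{B} does not reach them either. Under (b), we do not show that $(k_0,\overline v)$ is henselian in case 3; this is an instance of the henselianity conjecture in characteristic $0$. Nor do we show that cases 1--3 hold when only the pure field is \NIPn{} and $v$ is merely $p$-henselian.

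\section{NTP2 fields}

\begin{dfn}
A formula $\theta(x;y)$ has \emph{TP2} if, in some elementary extension, there are parameters $(a_{ij})_{i,j<\omega}$ and an integer $\ell$ such that each row $\{\theta(x;a_{ij}):j<\omega\}$ is $\ell$-inconsistent, while each path $\{\theta(x;a_{i,g(i)}):i<\omega\}$, for $g\colon\omega\to\omega$, is consistent.
\end{dfn}

One direction of the next statement is again Lemma~\ref{key}. The other is an ordinary averaging argument.

\begin{cor}\label{TP2}
Let $K$ be an infinite field of characteristic $p$. Then $\psi$ has TP2 if and only if $K/\wp(K)$ is infinite.
\end{cor}

\begin{proof}
Suppose $(c_j)_{j<\omega}$ are pairwise incongruent modulo $\wp(K)$. Given $m$, take $a$ from Lemma~\ref{key}. For $i<m$ and $j<\omega$, the formula $\psi(x;a^{-i},-a^{-i}c_j)$ says that $a^ix\equiv c_j$. The rows of this array are $2$-inconsistent, and its paths are consistent by the lemma. Compactness gives TP2.

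Conversely, suppose $K/\wp(K)$ has finite order $d$; this persists in elementary extensions. Suppose the sets $X_{ij}=y_{ij}\wp(K)-z_{ij}$ witness TP2, with $\ell$-inconsistent rows. If some $y_{ij}$ were $0$, then $X_{ij}$ would be a point. By consistency of paths, this point would lie in every set of every other row, which is impossible. So each $X_{ij}$ is a coset of a subgroup of index $d$.

Take $\ell d$ sets from one row, and let $H$ be the intersection of the corresponding subgroups. Each set occupies a proportion $1/d$ of the finite group $K/H$. Some point therefore lies in at least $\ell$ of them, a contradiction.
\end{proof}

Corollaries~\ref{IPn} and~\ref{TP2} together prove Theorem~\ref{local}.

\end{document}
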